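# Equi-enumeration of oscillating tableaux and (semi)standard tableaux via Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Krattenthaler's theorem that generalised oscillating tableaux with at most $k$ columns and final shape $(1^m)$ are equinumerous with semistandard tableaux with at most $2k$ rows and $m$ odd columns, for every prescribed content. This includes the refined form of Burrill's conjecture. Each of the two families has a transfer matrix whose inverse is a polynomial of degree $2k$. Lagrange interpolation therefore gives the same recurrence for both generating functions.

## 1. Introduction

A *standard Young tableau* records how a partition is built up one cell at a time. In an *oscillating tableau*, cells may also be taken away (precise definitions are in Section 2). Correspondences of Robinson–Schensted type connect both kinds of tableaux with involutions. Burrill [2, Conj. 6.2.1] predicted a relation between them which persists when the shapes are bounded, provided that one bound is twice the other.

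**Conjecture (Burrill).** *There are as many standard Young tableaux with $n$ cells and at most $2k$ rows as there are oscillating tableaux of length $n$ with at most $k$ columns whose final shape has at most one column.*

Krattenthaler [8] proved a refinement of this conjecture and extended it to semistandard tableaux. These results are Theorems 3 and 4 below, numbered as in [8]. The refinement was also obtained by Burrill, Courtiel, Fusy, Melczer and Mishna [3].

The earlier proofs known to us are of three kinds. The bijections in [3, 8] compose several correspondences of Robinson–Schensted type, and they control the bounds through the theorems of Schensted and Greene. The one in [8] also uses jeu de taquin and, for Theorem 4, two different Knuth-type growth algorithms. Okada [10] uses the Pieri rule for the symplectic group, Littlewood's restriction formula and the modification rules for symplectic characters. Finally, as explained in [8, Sec. 4], one can evaluate both sides as determinants, using results of Goulden [6] and of Gessel and Zeilberger [5]. See [7] for recent work on these determinants.

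The purpose of this note is to prove Theorems 3 and 4 from the Cauchy–Binet formula and Lagrange interpolation alone. The idea is as follows. On partitions with at most $d$ rows, the matrix which adds a horizontal strip, with weight $x$ per cell, has an inverse which is a polynomial in $x$ of degree $d$. A step of a semistandard tableau uses this matrix once, with $d=2k$. After conjugation, a step of a generalised oscillating tableau uses the matrix and its transpose, with $d=k$. In both cases the inverse of a step has degree $2k$, and interpolation turns this fact into a recurrence. The recurrence applies from $2k$ steps onwards. With fewer steps neither bound can be attained, and $k$ may be replaced by $k-1$.

Section 2 contains the definitions and two lemmas, and Section 3 the proof. In Section 4 we compare the argument with earlier work and note a by-product.

## 2. Definitions and notation

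We identify a partition $\lambda=(\lambda_1,\lambda_2,\dots)$ with its Ferrers diagram and write $|\lambda|$ for its number of cells. The set of partitions with at most $d$ rows is denoted by $\mathcal P_d$. A column is *odd* if its length is odd, and $(1^m)$ is the single column of length $m$. A *horizontal strip* has no two cells in the same column, and a *vertical strip* has no two cells in the same row. We write $\mu\prec\lambda$, or $\lambda\succ\mu$, if $\lambda$ arises from $\mu$ by adding a possibly empty horizontal strip, that is, if
$$\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots.$$

A *semistandard tableau* with entries at most $n$ is a chain
$$\emptyset=\lambda^0\prec\lambda^1\prec\dots\prec\lambda^n,$$
where the cells of $\lambda^i/\lambda^{i-1}$ carry the entry $i$. Its *content* is $(c_1,\dots,c_n)$, with $c_i=|\lambda^i|-|\lambda^{i-1}|$. It is *standard* if all $c_i$ equal $1$.

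An *oscillating tableau* of length $n$ is a sequence $\emptyset=\lambda^0,\lambda^1,\dots,\lambda^n$ in which each partition arises from the preceding one by adding or removing one cell. It has *at most $k$ columns* if each $\lambda^i$ does. A *down-up sequence* of length $2n$ is a sequence
$$\emptyset=\lambda^0\succ\lambda^1\prec\lambda^2\succ\dots\succ\lambda^{2n-1}\prec\lambda^{2n}.$$
Its *content* is $(c_1,\dots,c_n)$, with $c_i=|\lambda^{2i-2}|-2|\lambda^{2i-1}|+|\lambda^{2i}|$. A semistandard tableau or down-up sequence of content $(c_1,\dots,c_n)$ has *weight* $x_1^{c_1}\cdots x_n^{c_n}$.

We shall use infinite matrices. Each of them is a formal power series whose coefficients are integer matrices with finitely many non-zero entries in every row and column. Thus, in each degree, all sums below are finite. Let $S$ be the shift matrix, with rows and columns indexed by $0,1,2,\dots$, given by $S_{a,a+1}=1$ and zeros elsewhere. It satisfies
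$$SS^t=I. \tag{2.1}$$

For a matrix $M$ indexed by $0,1,2,\dots$ and for $d\ge1$, the *compound matrix* $M^{[d]}$ is the matrix of its $d\times d$ minors:
$$M^{[d]}_{\mu,\lambda}=\det\big(M_{\mu_r+d-r,\;\lambda_s+d-s}\big)_{1\le r,s\le d},\qquad \mu,\lambda\in\mathcal P_d.$$
Clearly $I^{[d]}=I$ and $(M^t)^{[d]}=(M^{[d]})^t$. The Cauchy–Binet formula states that
$$(MN)^{[d]}=M^{[d]}N^{[d]}. \tag{2.2}$$

Let $U_d(x)$ be the matrix indexed by $\mathcal P_d$ whose $(\mu,\lambda)$-entry is $x^{|\lambda|-|\mu|}$ if $\mu\prec\lambda$, and $0$ otherwise. The first lemma is classical. It amounts to the Jacobi–Trudi formula for a skew Schur function in one variable [9, Ch. I, (5.4)].

**Lemma 1.** *We have $U_d(x)^{-1}=(I-xS)^{[d]}$.*

*Proof.* By (2.2), it suffices to show that $U_d(x)=M^{[d]}$ for $M=(I-xS)^{-1}$. Here $M_{a,b}=x^{b-a}$ if $a\le b$, and $M_{a,b}=0$ otherwise.

Put $a_r=\mu_r+d-r$, $b_s=\lambda_s+d-s$ and $a_0=\infty$. In $\det(M_{a_r,b_s})$, subtract $x^{a_{r-1}-a_r}$ times row $r-1$ from row $r$, for $r=d,d-1,\dots,2$. The $(r,s)$-entry becomes $x^{b_s-a_r}$ if $a_r\le b_s<a_{r-1}$, and $0$ otherwise. Since the $a_r$ and the $b_s$ both decrease, only the diagonal term of this determinant can be non-zero. That term is $x^{|\lambda|-|\mu|}$ if $a_r\le b_r<a_{r-1}$ for all $r$, and $0$ otherwise. These inequalities say precisely that $\mu\prec\lambda$. $\square$

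The second lemma supplies the recurrence. A hat marks an omitted variable, and the identity is read entrywise in the field of fractions of $\mathbb Z[[x_1,\dots,x_n]]$.

**Lemma 2.** *Let $k\ge1$, and let $E(x)=I+E_1x+\dots+E_{2k}x^{2k}$ be a matrix polynomial with $E(x)E(y)=E(y)E(x)$. Let $w$ be an integer column vector with $E_{2k}w=w$, and put*
$$F(x_1,\dots,x_n)=E(x_1)^{-1}\cdots E(x_n)^{-1}w.$$
*Then $F$ is symmetric in its variables, and for $n\ge2k$ we have*
$$(1-x_1\cdots x_{2k})\,F(x_1,\dots,x_n)=\sum_{i=1}^{2k}F(x_1,\dots,\widehat{x_i},\dots,x_n)\prod_{\substack{1\le r\le 2k\\ r\ne i}}\frac{x_r}{x_r-x_i}. \tag{2.3}$$

*Proof.* Symmetry holds because the factors commute. The polynomial $E(x)-E_{2k}\prod_{r=1}^{2k}(x-x_r)$ has degree less than $2k$, and it takes the value $E(x_i)$ at $x=x_i$ for $i=1,\dots,2k$. Lagrange's formula for its value at $x=0$ reads
$$I-x_1\cdots x_{2k}\,E_{2k}=\sum_{i=1}^{2k}E(x_i)\prod_{\substack{1\le r\le 2k\\ r\ne i}}\frac{x_r}{x_r-x_i}.$$
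Multiplying by $E(x_1)^{-1}\cdots E(x_n)^{-1}$ on the left and by $w$ on the right gives (2.3). $\square$

## 3. The main theorems

The first theorem gives Burrill's conjecture upon summation over $m$.

**Theorem 3** ([8, Theorem 3], [3, Theorem 1]). *For all non-negative integers $n,m,k$, the oscillating tableaux of length $n$ with at most $k$ columns and final shape $(1^m)$ are equinumerous with the standard Young tableaux having $n$ cells, at most $2k$ rows and exactly $m$ odd columns.*

We prove it in its semistandard form.

**Theorem 4** ([8, Theorem 4]). *For all non-negative integers $n,m,k,j_1,\dots,j_n$, the following two sets have the same cardinality:*

(a) *the sequences $\emptyset=\lambda^0\supseteq\lambda^1\subseteq\lambda^2\supseteq\dots\subseteq\lambda^{2n}=(1^m)$ of partitions with at most $k$ columns, in which any two consecutive partitions differ by a vertical strip, and*
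$$|\lambda^{2i-2}|-2|\lambda^{2i-1}|+|\lambda^{2i}|=j_{n-i+1},\qquad i=1,\dots,n;$$

(b) *the semistandard tableaux of content $(j_1,\dots,j_n)$ with at most $2k$ rows and exactly $m$ odd columns.*

*Remark.* Suppose that all $j_i$ equal $1$. Then in (a) the partitions $\lambda^{2i-2}$ and $\lambda^{2i}$ differ by one cell, and $\lambda^{2i-1}$ is the smaller of the two. Discarding the terms of odd index, we obtain Theorem 3.

*Proof of Theorem 4.* We compare two generating functions.

- $T_k(x_1,\dots,x_n)$ is the total weight of the semistandard tableaux with entries at most $n$, at most $2k$ rows and no odd column.
- $O_k(x_1,\dots,x_n)$ is the total weight of the down-up sequences of length $2n$ which stay in $\mathcal P_k$ and end at $\emptyset$.

**Step 1. One more variable accounts for $m$.** Given a tableau in (b), put an entry $n+1$ at the bottom of each odd column. This rounds all column lengths up to even numbers, so they remain weakly decreasing and at most $2k$. The result is a semistandard tableau of content $(j_1,\dots,j_n,m)$ with at most $2k$ rows and no odd column. Conversely, the $m$ entries $n+1$ of such a tableau lie in distinct columns, so deleting them leaves exactly $m$ odd columns. Hence the cardinality of (b) is the coefficient
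$$[x_1^{j_1}\cdots x_n^{j_n}x_{n+1}^m]\;T_k(x_1,\dots,x_{n+1}).$$

Given a sequence in (a), conjugate all its partitions and append $\emptyset,\emptyset$. The result is a down-up sequence in $\mathcal P_k$ of content $(j_n,\dots,j_1,m)$ ending at $\emptyset$. Conversely, any such sequence has $\lambda^{2n+1}=\emptyset$, and therefore $\lambda^{2n}$ is the single row $(m)$. Hence the cardinality of (a) is
$$[x_1^{j_n}\cdots x_n^{j_1}x_{n+1}^m]\;O_k(x_1,\dots,x_{n+1}).$$

It thus suffices to show that, in any number of variables, $T_k$ and $O_k$ are symmetric and equal. For $k=0$ both series are $1$.

**Step 2. For $k\ge1$, both series are symmetric and satisfy (2.3).** For the tableaux, take
$$E(x)=(I-xS)^{[2k]},$$
and let $w$ be the indicator vector of the partitions in $\mathcal P_{2k}$ with no odd column. By Lemma 1 we have $E(x)^{-1}=U_{2k}(x)$, so $T_k(x_1,\dots,x_n)$ is the $\emptyset$-entry of $E(x_1)^{-1}\cdots E(x_n)^{-1}w$.

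The matrices $E(x)$ and $E(y)$ commute by (2.2). The entries of $E(x)$ are $2k\times2k$ determinants of linear polynomials, so that
$$E(x)=I+\dots+S^{[2k]}x^{2k}.$$
Row $\mu$ of $S^{[2k]}$ has a single non-zero entry, namely a $1$ at $(\mu_1+1,\dots,\mu_{2k}+1)$. This partition is $\mu$ with one more column, of even length $2k$. Therefore $S^{[2k]}w=w$, and Lemma 2 applies.

For the down-up sequences, take
$$E(x)=\big((I-xS)(I-xS^t)\big)^{[k]},$$
and let $w$ be the indicator vector of $\emptyset\in\mathcal P_k$. By Lemma 1 and (2.2) we have $E(x)^{-1}=U_k(x)^t\,U_k(x)$. The $(\mu,\lambda)$-entry of this matrix is
$$\sum_{\nu:\ \mu\succ\nu\prec\lambda}x^{|\mu|-2|\nu|+|\lambda|},$$
so $O_k(x_1,\dots,x_n)$ is the $\emptyset$-entry of $E(x_1)^{-1}\cdots E(x_n)^{-1}w$.

Because of (2.1),
$$E(x)=\big(I-x(S+S^t)+x^2I\big)^{[k]}.$$
The matrix in parentheses is a polynomial in the single matrix $S+S^t$, so $E(x)$ and $E(y)$ commute by (2.2). The entries of $E(x)$ are $k\times k$ determinants of quadratic polynomials, so that
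$$E(x)=I+\dots+Ix^{2k}.$$
Thus Lemma 2 applies here as well.

**Step 3. Induction.** We prove $T_k(x_1,\dots,x_n)=O_k(x_1,\dots,x_n)$ by induction on $n+k$. The case $k=0$ was noted in Step 1, so let $k\ge1$.

If $n\ge2k$, then (2.3) expresses $T_k$ and $O_k$, by the same formula, in terms of the corresponding series in $n-1$ variables. These agree by induction.

If $n<2k$, then neither bound is attained. Indeed, the columns of a tableau counted by $T_k$ have even length at most $n$, and hence length at most $2k-2$. In a sequence counted by $O_k$, the numbers of rows of $\lambda^{2i-2}$ and $\lambda^{2i}$ differ by at most one. Since $\lambda^0=\lambda^{2n}=\emptyset$, the partition $\lambda^{2i}$ has at most $\min(i,n-i)<k$ rows, and so does $\lambda^{2i-1}\subseteq\lambda^{2i}$. Consequently, in $n$ variables,
$$T_k=T_{k-1}=O_{k-1}=O_k,$$
where the middle equality holds by induction. $\square$

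*Example.* Let $k=1$. In zero variables or one variable both series equal $1$. In two, three and four variables, (2.3) gives successively
$$\frac1{1-x_1x_2},\qquad \frac1{\prod_{1\le r<s\le3}(1-x_rx_s)},\qquad \frac{1-x_1x_2x_3x_4}{\prod_{1\le r<s\le4}(1-x_rx_s)}.$$
The coefficient of $x_1x_2x_3x_4$ in the last series is $3-1=2$. By Step 1, this is the case $n=3$, $m=k=1$ of Theorem 3. It counts the two standard tableaux of shape $(2,1)$, and also the two oscillating tableaux $\emptyset,(1),\emptyset,(1)$ and $\emptyset,(1),(1,1),(1)$.

## 4. Concluding remarks

(1) Several ingredients have precedents. Filling up the odd columns is the first move in Krattenthaler's proof [8], and the closing of open arcs in [3] is a similar device. In [8], $m$ distinct letters are added and then moved by jeu de taquin; here one repeated letter is added and stays in place. Operators which add and remove strips are a standard tool; see Fomin [4]. Bressoud [1] proved identities for sums of Schur functions by induction on the number of variables, using recurrences which, like (2.3), omit one variable at a time. What appears to be new is the derivation of (2.3), for both families at once, from the degree and the leading coefficient of the inverse transfer matrix.

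Unlike the proofs in [3, 8], the present one does not construct a bijection. On the other hand, it needs no insertion or growth algorithm, and the semistandard case requires no additional work.

(2) The closest earlier proof is Okada's [10]. By the Pieri rules, the two matrices $E(x)^{-1}$ of Step 2 describe multiplication by $\det(1-xg)^{-1}$ on the characters of $GL_{2k}$ and of $Sp_{2k}$, respectively. Okada connects the two sides by determining the multiplicity of the $m$-th symmetric power in the restriction to $Sp_{2k}$ of an irreducible $GL_{2k}$-module [10, Theorem 5.4]. In our argument Lemma 2 and Step 3 take the place of this branching theorem, and characters are not needed. Nor do we evaluate either generating function, even in the unbounded case.

(3) Okada's companion result for row-strict tableaux [10, Theorem 1.2(2)] follows as a by-product. Write $E(x)^{-1}=\sum_{r\ge0}H_rx^r$ in either setting of Step 2. The identity $T_k=O_k$ says that the $\emptyset$-entry of $p(H_1,H_2,\dots)\,w$ is the same in both settings for every monomial $p$, and hence for every polynomial $p$. The coefficients of $E(x)$ are given by the same polynomials in the $H_r$ in both settings. Therefore the $\emptyset$-entries of
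$$E(-x_1)\cdots E(-x_n)\,H_mw$$
agree as well.

By the argument of Step 1, $H_mw$ is the indicator vector of the shapes with $m$ odd columns in the first setting, and of the shape $(m)$ in the second. By multilinearity of the determinant, the $(\mu,\lambda)$-entry of $(I+xS)^{[d]}$ is $x^{|\lambda|-|\mu|}$ if $\lambda/\mu$ is a vertical strip, and $0$ otherwise. Thus, for each content, the row-strict tableaux with at most $2k$ rows and $m$ odd columns are equinumerous with the sequences from $\emptyset$ to $(m)$ in $\mathcal P_k$ which alternately add and remove vertical strips.

## References

[1] D. M. Bressoud, Elementary proofs of identities for Schur functions and plane partitions, *Ramanujan J.* **4** (2000), 69–80.

[2] S. Burrill, *A generating tree approach to $k$-nonnesting arc diagrams*, Ph.D. thesis, Simon Fraser University, 2014.

[3] S. Burrill, J. Courtiel, É. Fusy, S. Melczer and M. Mishna, Tableau sequences, open diagrams, and Baxter families, *European J. Combin.* **58** (2016), 144–165; arXiv:1506.03544.

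[4] S. Fomin, Schur operators and Knuth correspondences, *J. Combin. Theory Ser. A* **72** (1995), 277–292.

[5] I. M. Gessel and D. Zeilberger, Random walk in a Weyl chamber, *Proc. Amer. Math. Soc.* **115** (1992), 27–31.

[6] I. P. Goulden, A linear operator for symmetric functions and tableaux in a strip with given trace, *Discrete Math.* **99** (1992), 69–77.

[7] J. Huh, J. S. Kim, C. Krattenthaler and S. Okada, Bounded Littlewood identities with fixed number of odd rows or odd columns, arXiv:2510.11054.

[8] C. Krattenthaler, Bijections between oscillating tableaux and (semi)standard tableaux via growth diagrams, *J. Combin. Theory Ser. A* **144** (2016), 277–291; arXiv:1412.5646.

[9] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[10] S. Okada, Pieri rules for classical groups and equinumeration between generalized oscillating tableaux and semistandard tableaux, *Electron. J. Combin.* **23**(4) (2016); arXiv:1606.02375.
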